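\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Dixmier conjecture and a descent on corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the least greatest common divisor of the total degrees of $P$ and $Q$, for $(P,Q)$ a counterexample to the Dixmier conjecture in the first Weyl algebra. Guccione, Guccione and Valqui proved that $B\ge 15$, and later that $B\ge 16$. We give a short self-contained proof that $B\ge 16$. It takes place in a single localization of the Weyl algebra, and it replaces the enumeration of the possible corners of the support by one inequality for a minimal corner.
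\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic zero and let $W$ be the first Weyl algebra over $K$, with generators $X,Y$ and relation $[Y,X]=1$. Dixmier asked in~\cite{D} whether every endomorphism of $W$ is bijective. Since $W$ is simple, a \emph{counterexample} amounts to two elements $P,Q\in W$ that satisfy $[Q,P]=1$ and do not generate $W$. Write $\deg$ for the total degree and put
$$
B:=\inf\{\gcd(\deg P,\deg Q): (P,Q)\text{ is a counterexample}\},
$$
so that $B=\infty$ if there are none. Our aim is Theorem~\ref{main}, which states that $B\ge 16$.

The bound itself is known. The main result of Guccione, Guccione and Valqui in~\cite{GGV2} is the bound $15$ for their irreducible pairs, which are particular counterexamples, and the final version of~\cite{GGV1} reaches $B\ge 16$. For the plane Jacobian conjecture the bound $16$ is due to Heitmann~\cite{H}, and an elementary proof is given in~\cite{GGV3}. Zheglov~\cite{Z} has announced a proof that $B=\infty$, by a much longer argument that we do not use.

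The proofs in~\cite{GGV1,GGV2,GGV3} bring a counterexample into a standard shape, list the small corners that its support could have, and discard them one by one. Some corners, such as $(3,6)$ and $(4,6)$, pass the first tests. They are handled by adjoining fractional powers of $X$, cutting an edge of the support, and proving a further obstruction for the fractional corner that appears.

We combine the cut with the substitution $X\mapsto X^l$, which makes all exponents integral again. This is not an automorphism, but it preserves the relation $[Q,P]=1$, and nothing more is needed. The new corner is then an object of the same kind as the old one, so we may work with a corner $(a,b)$, $0<a<b$, for which $a+b$ is minimal. If $l$ is the denominator of the slope of the next edge, minimality gives
$$
l\ge 2,\qquad b-a\ge 2l\qquad\text{and}\qquad (a-3)(l-1)\ge 3,
$$
whence $a+b\ge 2(a+l)\ge 16$. This descent is the contribution of the present note. It dispenses with the standard shape, the tower of algebras with fractional exponents, the obstruction for fractional corners and the list of cases.

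The other tools are known, and we prove them in the form we need. Section~1 contains the calculus of leading terms of~\cite{D}. The element $F$ of Section~2 is due to Joseph~\cite{J}. We construct it as in~\cite[Section~2]{GGV3}, and we use it to find a root of high multiplicity as in~\cite{J} and~\cite[Section~4]{GGV2}. In Section~3 we pass from a corner to the next edge and cut that edge. The passage is a version of arguments in~\cite[Section~4]{GGV2} and~\cite[Section~5]{GGV3}, and Rychlik~\cite[Section~9]{R} gives a very similar one for Jacobian pairs of degree ratio $2:3$. The cut is a Newton--Puiseux substitution adjusted to preserve the commutator. A related change of variable appears, for another purpose, in the last remark of~\cite{GGV2}. The descent is carried out in Section~4.

\section{Preliminaries}

Extending scalars changes neither the degrees of $P,Q\in W$ nor the property that they generate $W$. So we assume that $K$ is algebraically closed.

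Let $D:=K[X,X^{-1}][Y]$ be the algebra obtained from $W$ by inverting $X$, and let $L:=K[x,x^{-1},y]$ be its commutative counterpart. The monomials $X^iY^j$, with $i\in\mathbb Z$ and $j\ge 0$, form a basis of $D$, and by the Leibniz rule
\begin{equation}\label{leibniz}
X^iY^j\,X^{i'}Y^{j'}=\sum_{h=0}^{j}h!\binom jh\binom{i'}h X^{i+i'-h}Y^{j+j'-h}.
\end{equation}
We write $\{U,V\}:=U_yV_x-U_xV_y$ for the Poisson bracket, and $U\doteq V$ when $U\in K^\times V$.

A \emph{slope} is a rational number $t<1$. The \emph{$t$-weight} of $(i,j)$ is $v_t(i,j):=i-tj$. For $P=\sum c_{ij}X^iY^j\ne 0$, let $v_t(P)$ be the maximum of $v_t$ on the support $\{(i,j):c_{ij}\ne0\}$, and define the \emph{leading term}
$$
\ell_t(P):=\sum_{v_t(i,j)=v_t(P)}c_{ij}x^iy^j\in L.
$$
We put $v_t(0):=-\infty$ and $\ell_t(0):=0$. On $W$ we have $v_{-1}=\deg$.

In~\eqref{leibniz} the weight drops by $1-t>0$ each time $h$ increases by one. The terms with $h=0$ and $h=1$ therefore give, for nonzero $P,Q\in D$,
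\begin{gather}
\ell_t(PQ)=\ell_t(P)\ell_t(Q),\label{product}\\
v_t([P,Q])\le v_t(P)+v_t(Q)-(1-t).\label{commutator}
\end{gather}
They also show that equality holds in~\eqref{commutator} if and only if $\{\ell_t(P),\ell_t(Q)\}\ne0$, and that in this case $\ell_t([P,Q])=\{\ell_t(P),\ell_t(Q)\}$. References to~\eqref{commutator} include these two facts.

Put $z:=x^ty$. A $t$-homogeneous element of $L$ of weight $\alpha$ can be written as $x^\alpha p(z)$ with $p\in K[z]$. For all $p,q\in K(z)$ the chain rule gives
\begin{equation}\label{bracket}
\{x^\alpha p(z),x^\beta q(z)\}=x^{\alpha+\beta-(1-t)}(\beta p'q-\alpha pq').
\end{equation}

\begin{remark}\label{roots}
Given a nonzero $R=x^kr(z)\in L$, we always denote by $e_\lambda\ge0$ the multiplicity of $\lambda\in K$ as a root of $r$, by $e$ the largest $e_\lambda$, and by $l\ge 1$ the denominator of $t$ in lowest terms. If $z^j$ occurs in $r$, then $k+tj\in\mathbb Z$. Hence $r\in z^{e_0}K[z^l]$, and the nonzero roots of $r$ come in groups of $l$ distinct roots of equal multiplicity.
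\end{remark}

\begin{lemma}\label{powers}
Let $U,V\in L\setminus\{0\}$ be $t$-homogeneous of weights $mk$ and $nk$, where $k>0$ and $m,n$ are coprime positive integers. If $\{U,V\}=0$, then $U\doteq R^m$ and $V\doteq R^n$ for some $R=x^kr(z)\in L$.
\end{lemma}

\begin{proof}
Write $U=x^{mk}p(z)$ and $V=x^{nk}q(z)$. By~\eqref{bracket} we have $(p^n/q^m)'=0$, so $U^n\doteq V^m$. Choose integers with $\mu m+\nu n=1$ and put $R:=U^\mu V^\nu$. Then $R^m\doteq U$ and $R^n\doteq V$, and $R\in L$ because $L$ is integrally closed.
\end{proof}

\section{Fixed points of the bracket}

Throughout this section $P,Q\in D$ satisfy $[Q,P]=1$, $t$ is a slope, and $\ell_t(P)\doteq R^m$, where $m\ge1$, $R=x^kr(z)\in L$ and $k>0$.

\begin{proposition}[Joseph]\label{joseph}
There is $f\in K(z)$ such that $F:=x^{1-t}f(z)$ lies in $K(x,y)$ and $\{R,F\}=R$.
\end{proposition}

\begin{proof}
Let $V_h$ be the span of the $P^iQ^j$ with $0\le i,j\le h$. Since $W$ is simple, the homomorphism $X\mapsto P$, $Y\mapsto Q$ is injective, and so $\dim V_h=(h+1)^2$. By~\eqref{leibniz}, the maximum of $|i-j|+j$ on the support of a product is at most the sum of its maxima on the supports of the factors. Thus $|i|$ and $j$ are $O(h)$ on the supports of the elements of $V_h$. As weights lie in $\frac1l\mathbb Z$, the function $v_t$ takes only $O(h)$ values on $V_h$.

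Hence, for large $h$, two nonzero elements of $V_h$ have the same weight $\beta$ and non-proportional leading terms $x^\beta g_1(z)$ and $x^\beta g_2(z)$. These cannot both have zero bracket with $R$, because~\eqref{bracket} would then give $g_1'/g_1=\beta r'/(kr)=g_2'/g_2$. So there is $G\in V_h$ with
$$
H:=\{R,\ell_t(G)\}\ne0.
$$
Since $[P,P^iQ^j]=-jP^iQ^{j-1}$, the sequence $G,[P,G],[P,[P,G]],\dots$ is eventually zero. Replacing $G$ by the last member for which $H\ne0$, we may assume that $\{R,\ell_t([P,G])\}=0$. By~\eqref{commutator} we have $\ell_t([P,G])\doteq R^{m-1}H$, and so $\{R,H\}=0$. Therefore $F:=R\,\ell_t(G)/H$ satisfies $\{R,F\}=R$. It has the required form by~\eqref{bracket}.
\end{proof}

\begin{corollary}\label{multiplicities}
Assume that $r$ has degree $b$ and at least two distinct roots. Then:
\begin{enumerate}
\item There is an integer $N\ge1$ such that $tN\in\mathbb Z$ and $(1-t)b=k(N+1)$.
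\item $(1-t)e_\lambda\ne k$ for all $\lambda\in K$, and $(1-t)e>k$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{bracket}, the equality $\{R,F\}=R$ reads
\begin{equation}\label{ode}
(1-t)\frac{r'}{r}f-kf'=1.
\end{equation}
Let $c(z-\lambda)^\nu$ be the lowest term of $f$ at $\lambda\in K$. The left side of~\eqref{ode} is
$$
c\bigl((1-t)e_\lambda-k\nu\bigr)(z-\lambda)^{\nu-1}+\text{terms of higher order}.
$$
This has a pole if $\nu<0$, or if $\nu=0<e_\lambda$. So $f$ is a polynomial that vanishes at every root of $r$. Evaluating at such a root $\lambda$ gives $\nu=1$ and $(1-t)e_\lambda\ne k$. When $e_\lambda=0$ the last inequality is clear.

Write $\deg f=N+1$. Then $r$ has at most $N+1$ distinct roots, and so $N\ge1$. Comparing the coefficients of $z^N$ in the expansion of~\eqref{ode} at infinity gives $(1-t)b=k(N+1)$. The leading coefficient of $F$ with respect to $y$ is a nonzero multiple of $x^{1+tN}$ and lies in $K(x)$, so $tN\in\mathbb Z$. Finally $e\ge b/(N+1)=k/(1-t)$, and equality has already been excluded.
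\end{proof}

\section{Corners and the cutting of an edge}

Fix coprime integers $m,n\ge2$. From now on a \emph{pair} is any $(P,Q)\in D\times D$ with $[Q,P]=1$.

\begin{definition}
A $t$-homogeneous $R\in L$ is a \emph{face} of the pair $(P,Q)$ at the slope $t$ if $\ell_t(P)\doteq R^m$ and $\ell_t(Q)\doteq R^n$. If the monomial $x^ay^b$ is a face at $t$, we call $(a,b)$ a \emph{corner} of the pair at $t$.
\end{definition}

\begin{remark}\label{lower end}
A small increase of $t$ selects from each leading term its monomial of least degree in $y$. So, if $x^kr(z)$ is a face at $t$, then $(k+te_0,e_0)$ is a corner of the same pair at every slope slightly greater than $t$.
\end{remark}

\begin{lemma}\label{cut}
Let $x^kr(z)$ be a face of $(P,Q)$ at $t$, let $\lambda\in K$, and put $s:=1-l(1-t)$. The formulas
$$
\varphi(X):=X^l\qquad\text{and}\qquad\varphi(Y):=\tfrac1l X^{1-l}Y+\lambda X^{-lt}
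$$
define an endomorphism of $D$, and $x^{lk}r(\lambda+x^sy/l)$ is a face of the pair $(\varphi(P),\varphi(Q))$ at the slope $s$. In particular, $(lk+se_\lambda,e_\lambda)$ is a corner of this pair.
\end{lemma}

\begin{proof}
The endomorphism exists because $\varphi(X)$ is invertible and $[\varphi(Y),\varphi(X)]=1$. Both $X^{1-l}Y$ and $X^{-lt}$ have $s$-weight $-lt$. So, by~\eqref{product},
$$
\ell_s\bigl(\varphi(X^iY^j)\bigr)=x^{l(i-tj)}(\lambda+x^sy/l)^j,
$$
which has $s$-weight $l\,v_t(i,j)$. Summing over the support of a nonzero $G\in D$, we see that $\ell_t(G)=x^\alpha p(z)$ implies $\ell_s(\varphi(G))=x^{l\alpha}p(\lambda+x^sy/l)$. Apply this to $P$ and $Q$, and then use Remark~\ref{lower end}.
\end{proof}

\begin{proposition}\label{edge}
Let $(a,b)$ be a corner of a pair $(P,Q)$, with $0\le a<b$. Then some pair has a face $x^kr(z)$, at a slope $t$, such that
\begin{enumerate}
\item $\deg r=b$ and $k=a-tb>0$,
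\item $r$ has at least two distinct roots,
\item if $t\in\mathbb Z$, then $e_0=e$.
\end{enumerate}
If $a=0$ and $P,Q\in W$, then the new pair can be taken in $W$.
\end{proposition}

\begin{proof}
Suppose that $(a,b)$ is a corner at $t_0$. Consider the real numbers $u\ge t_0$ for which $m(a,b)$ and $n(a,b)$ maximize $i-uj$ on the supports of $P$ and $Q$, respectively. They form an interval, given by finitely many linear inequalities with integer coefficients. For each slope $u$ in this interval, \eqref{commutator} and $[Q,P]=1$ yield
\begin{equation}\label{positive}
(m+n)(a-ub)\ge1-u.
\end{equation}
Since $a<b$, this fails for $u$ near $1$. So the interval is $[t_0,t]$ for some slope $t$. At this endpoint $\ell_t(P)$ and $\ell_t(Q)$ are not both monomials, and in particular $t>t_0$. Their weights are $mk$ and $nk$, where $k:=a-tb$ is positive by~\eqref{positive}. Their degrees in $y$ are $mb$ and $nb$, because $v_{t_0}(i,j)=v_t(i,j)+(t-t_0)j$.

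We claim that $\{\ell_t(Q),\ell_t(P)\}=0$. Otherwise, by~\eqref{commutator}, this bracket is $1$ and $(m+n)k=1-t$. Then $y$ does not divide both leading terms, so one of the weights $mk$ and $nk$ is an exponent of $x$, and hence is at least $1$. The other one exceeds $k$, since $m,n\ge2$. Moreover $k\ge-t$: this is clear if $t\ge0$, and if $t<0$ it follows from $a\ge0$ and $b\ge1$. Thus $(m+n)k>1-t$, a contradiction.

By Lemma~\ref{powers} there is a face $x^kr(z)$ at $t$. It satisfies~(1) and is not a monomial, so $r$ has a nonzero root. If $t\notin\mathbb Z$, then~(2) holds by Remark~\ref{roots}, and we are done.

If $t\in\mathbb Z$, we apply Lemma~\ref{cut} to a root $\lambda$ of multiplicity $e$. Here $l=1$ and $s=t$, and the new face $x^kr(\lambda+z)$ satisfies~(1) and~(3). If it does not satisfy~(2), then it is a multiple of $x^kz^b=x^ay^b$, and we start again with the new pair and with $t$ in place of $t_0$. This happens only finitely often, since there are finitely many integers between $t_0$ and $1$.

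Finally, if $a=0$, then $k>0$ forces $t<0$ at each step, so every substitution $Y\mapsto Y+\lambda X^{-t}$ that we used preserves $W$.
\end{proof}

\section{Computing the lower bound}

\begin{proposition}\label{descent}
Let $m,n\ge2$ be coprime. If $(a,b)$ is a corner of a pair and $0<a<b$, then $a+b\ge16$.
\end{proposition}

\begin{proof}
We may assume that $a+b$ is minimal among all such corners of all pairs. Take $x^kr(z)$ and $t$ as in Proposition~\ref{edge}, and $N$ as in Corollary~\ref{multiplicities}. From $k=a-tb$ and $(1-t)b=k(N+1)$ we get
\begin{equation}\label{ab}
b-a=kN\qquad\text{and}\qquad(1-t)a=k(1+tN).
\end{equation}
Thus the integer $1+tN$ is positive, and so $t\ge0$. We now use minimality twice.

First consider the corner $(a_0,e_0)$ of Remark~\ref{lower end}, where $a_0:=k+te_0$. We have $e_0<b$ and $0<a_0\le a$, so minimality excludes $a_0<e_0$. Corollary~\ref{multiplicities}(2) excludes $a_0=e_0$. Hence
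$$
k-(1-t)e_0=a_0-e_0\ge1.
$$
Since $(1-t)e>k$, this implies $e_0<e$, and then $t\notin\mathbb Z$ by Proposition~\ref{edge}(3). Consequently
\begin{equation}\label{first}
k\ge1,\qquad l\ge2\qquad\text{and}\qquad t\ge1/l.
\end{equation}

Next let $\lambda$ be a root of multiplicity $e$. It is nonzero, so $le\le b$ by Remark~\ref{roots}. Lemma~\ref{cut} gives a pair with the corner $(a_1,e)$, where
$$
a_1:=e-l\bigl((1-t)e-k\bigr)<e.
$$
Since $a_1+e<2e\le b$, minimality forces $a_1\le0$. Therefore
$$
0\ge a_1\ge e+lk-(1-t)b=(e-k)+k(l-N).
$$
As $e>(1-t)e>k$, we obtain $N>l$. But $l$ divides $N$, because $tN\in\mathbb Z$. So
\begin{equation}\label{second}
N\ge2l.
\end{equation}

By~\eqref{ab}, \eqref{first} and~\eqref{second},
$$
\Bigl(1-\frac1l\Bigr)a\ge(1-t)a=k(1+tN)\ge3,
$$
that is, $(a-3)(l-1)\ge3$. Two positive integers whose product is at least $3$ have sum at least $4$. Hence $a+l\ge8$, and
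\[
a+b=2a+kN\ge2(a+l)\ge16.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
We have $B\ge16$. In other words, if $P,Q\in W$ satisfy $[Q,P]=1$ and $\gcd(\deg P,\deg Q)\le15$, then $P$ and $Q$ generate $W$.
\end{theorem}

\begin{proof}
Assume that $B$ is finite. Among the counterexamples with $\gcd(\deg P,\deg Q)=B$, take one with $\deg P+\deg Q$ minimal. Write $\deg P=mB$ and $\deg Q=nB$, so that $m$ and $n$ are coprime positive integers.

We first check that $m,n\ge2$. Two noncommuting elements of degree one generate $W$, so $\deg P+\deg Q>2$. Hence $\{\ell_{-1}(P),\ell_{-1}(Q)\}=0$ by~\eqref{commutator}. If $m=1$, then Lemma~\ref{powers} gives $\ell_{-1}(Q)=c\,\ell_{-1}(P)^n$ with $c\in K^\times$. Then $(P,Q-cP^n)$ is a counterexample with a smaller sum of degrees. The greatest common divisor of its degrees divides $\deg P=B$, and so equals $B$. This contradicts our choice. The case $n=1$ is symmetric.

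Choose $c\in K$ such that neither $\ell_{-1}(P)$ nor $\ell_{-1}(Q)$ vanishes at $(c,1)$. After the automorphism $X\mapsto X+cY$, $Y\mapsto Y$, which preserves degrees, $Y^{mB}$ occurs in $P$ and $Y^{nB}$ occurs in $Q$. Then $(0,B)$ is a corner at the slope $-2$.

Let $b\le B$ be the least positive integer such that $(0,b)$ is a corner of some pair in $W$. Proposition~\ref{edge} gives a pair in $W$ with a face $x^kr(z)$ at a slope $t$, where $k=-tb$. By Corollary~\ref{multiplicities}(1) we have $t=-1/N$. By Remark~\ref{lower end}, this pair has the corner
$$
(a_0,e_0),\qquad\text{where }a_0:=k+te_0=\frac{b-e_0}{N},
$$
at some slope $u<0$. Here $a_0>0$ and $a_0+e_0\le b$, while $a_0\ne e_0$ by Corollary~\ref{multiplicities}(2).

Let $\tau$ be the automorphism of $W$ with $\tau(X)=Y$ and $\tau(Y)=-X$. By~\eqref{product} we have $\ell_{1/u}(\tau(X^iY^j))=\pm x^jy^i$, whose $1/u$-weight is $v_u(i,j)/|u|$. So, applying $\tau$, we see that $(e_0,a_0)$ is also a corner of a pair in $W$.

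If $e_0=0$, then $t\notin\mathbb Z$ by Proposition~\ref{edge}(3). In that case $a_0=b/N<b$, and the corner $(0,a_0)$ contradicts the choice of $b$. Hence $e_0>0$, and Proposition~\ref{descent} applies to one of the corners $(a_0,e_0)$ and $(e_0,a_0)$. We conclude that
\[
B\ge b\ge a_0+e_0\ge16.\qedhere
\]
\end{proof}

\begin{remark}
The corners $(3,6)$ and $(4,6)$, which are treated separately in~\cite{GGV2}, come with faces of the form $x(xy^3-c)^2$ and $x(xy^2-c)^3$. Lemma~\ref{cut} sends them to the smaller corners $(1,2)$ and $(2,3)$, so they cannot be minimal. The descent stops at $(4,12)$, with the face $x(xy^4-c)^3$. There $k=1$, $l=4$ and $N=8$, and Lemma~\ref{cut} produces the corner $(-2,3)$, to which Proposition~\ref{edge} does not apply.
\end{remark}

\begin{remark}
The same proof gives Heitmann's bound~\cite{H} for the plane Jacobian conjecture. One replaces $W$, $D$ and the commutator by $K[x,y]$, $L$ and the Poisson bracket. Then~\eqref{product} and~\eqref{commutator} still hold, and all the substitutions above preserve the bracket. In Proposition~\ref{joseph}, the $P^iQ^j$ are linearly independent because $\{Q,P\}\ne0$.
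\end{remark}

\end{document}
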